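\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Corol}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KS}{L^{r}_{p}(w,\rn)}
\newcommand{\SA}{L^{r}_{p}(\lambda,w,\rn)}
\newcommand{\norm}[2]{\Vert #1\,|\,#2\Vert}

\begin{document}
\title[Extrapolation to Morrey spaces by a change of weight]
{Extrapolation to weighted Morrey spaces\\ by an explicit change of weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duoandikoetxea and Rosenthal that inequalities with Muckenhoupt weights extend to weighted Morrey spaces. Given $w\in A_p$ and a cube $Q$, we multiply $w$ by a step function which equals $1$ on $Q$ and decays away from it. The products are uniformly in $A_p$, and the Morrey norm is equivalent to a supremum of the corresponding Lebesgue norms. This uses only H\"older's inequality and the doubling property. The same argument covers both types of weighted Morrey spaces, the exponent $p=1$ and the endpoint of the range of the Morrey parameter.
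\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Suppose that a family of pairs of functions $(f,g)$ satisfies
\begin{equation}\label{i1}
\int_{\rn} g^{p_0}w\le c\int_{\rn} f^{p_0}w
\end{equation}
for one exponent $p_0\in[1,\infty)$ and all weights $w\in A_{p_0}$. By the extrapolation theorem of Rubio de Francia \cite{Ru84}, it then satisfies the analogous inequality for all $p\in(1,\infty)$ and $w\in A_p$. Duoandikoetxea and Rosenthal \cite[Theorem~4.1]{DR18} showed that \eqref{i1} also implies estimates in the weighted Morrey spaces of Komori and Shirai \cite{KS09} and of Samko \cite{Sa09}. Their theorem gives the Morrey boundedness of singular integrals, multipliers, square functions and many other operators, with no assumption on kernels. Our purpose is to give an elementary proof of it.

For the Komori--Shirai spaces and $p>1$, the result was first proved by Rosenthal and Schmeisser \cite{RS16} by means of predual spaces. The proof in \cite{DR18} starts from Rubio de Francia's theorem, passes to an exponent $q<p$ and dualizes on a cube $Q$. It majorizes the dual function $h$ by means of the $A_1$ weight $M(h^sw^s\chi_Q)^{1/s}$, where $M$ is the Hardy--Littlewood maximal operator. To control this weight it uses the openness of the $A_p$ classes and the weighted maximal theorem. The case $p=1$ has its own argument, and the endpoint for the Samko spaces comes from Gehring's lemma. The subsequent papers \cite{DR20,DR21} reach weights outside $A_p$, which we do not consider here; \cite{DR20} again relies on the openness of $A_p$ and the maximal theorem, and \cite{DR21} works with K\"othe duals. One can also use extrapolation in Banach function spaces \cite{CMP11}, but this requires a bound for $M$ on an associate space (see \cite{Le26} for recent progress).

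We also begin by moving from $p_0$ to $p$, but after that we keep the exponent fixed and change only the weight. For $w\in A_p$, a cube $Q$ and $0<\theta<1$, let
\[
v_Q=w\ \text{ on } Q,\qquad
v_Q=\Big(\frac{w(Q)}{w(3^kQ)}\Big)^{\theta}w\ \text{ on } 3^kQ\setminus 3^{k-1}Q,\quad k\ge1 .
\]
Because $\theta<1$, these weights are in $A_p$ uniformly in $Q$. If $\theta$ is close to $1$, the integral of $|f|^pv_Q$ is bounded in terms of the Morrey norm of $f$ by summing a geometric series. The theorem then follows from the Lebesgue inequality with the weight $v_Q$. This step involves no duality, maximal operator or self-improvement theorem, and it does not distinguish $p=1$ from $p>1$.

The idea goes back to Chiarenza and Frasca \cite{CF87}, who obtained unweighted Morrey estimates from the weights $(M\chi_Q)^\theta$. These are in $A_1$ by the theorem of Coifman and Rochberg \cite{CR80}, and the device is common in regularity theory (see, for instance, \cite[Section~5]{BPS}). Our $v_Q$ is a discrete form of $(M_w\chi_Q)^\theta w$, where $M_w$ is the maximal operator of the measure $w\,dx$. Its membership in $A_p$, which we verify directly, is an instance of two known facts. One is the Coifman--Rochberg theorem for doubling measures. The other, familiar from $A_\infty$ extrapolation \cite{CMP04,CMP11}, is that the product of $w\in A_p$ and an $A_1$ weight for $w\,dx$ is in $A_p$. The contribution of this note is the observation that this one family of weights gives the whole theorem of \cite{DR18}.

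Section~\ref{sec2} contains the definitions and a lemma on the growth of weights. In Section~\ref{sec3} we study the weights $v_Q$, and in Section~\ref{sec4} we prove the theorem. Section~\ref{sec5}, which is not needed for the proof, deals with operators and with limited ranges of exponents. The appendix recalls the standard proof of Rubio de Francia's theorem in the form we use.

\section{Notation and preliminaries}\label{sec2}

Cubes are closed and have sides parallel to the axes, and $tQ$ is the dilate of $Q$ by the factor $t$ about its center. If two cubes meet, the smaller one is contained in the triple of the larger one. A weight $w$ is locally integrable and positive almost everywhere. We write $w(E)=\int_Ew$ and $\norm{f}{L_{p,w}}=(\int_{\rn}|f|^pw)^{1/p}$. Positive constants, denoted by $c$, never depend on the cubes, the functions or the index $k$ below, and $\approx$ denotes comparability up to such constants.

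\begin{Def}
For $1\le p<\infty$, the class $A_p$ consists of the weights with
\begin{equation}\label{ap}
[w]_{A_p}=\sup_R\frac{w(R)}{|R|^p}\,\norm{w^{-1}}{L_{1/(p-1)}(R)}<\infty ,
\end{equation}
where $R$ runs over all cubes and $1/0=\infty$. For $1<\sigma<\infty$, the class $RH_\sigma$ consists of the weights such that $|R|^{1/\sigma'}w^\sigma(R)^{1/\sigma}\le c\,w(R)$ for all cubes $R$.
\end{Def}

Let $w\in A_p$. H\"older's inequality gives $|R|^p\le w(R)\norm{w^{-1}}{L_{1/(p-1)}(3R)}$, so \eqref{ap} for the cube $3R$ shows that $w$ is doubling:
\begin{equation}\label{doub}
w(3R)\le D\,w(R),\qquad D=3^{np}[w]_{A_p}.
\end{equation}
Any weight which is doubling with a constant $D$ also satisfies
\begin{equation}\label{rev}
w(3R)\ge(1+1/D)\,w(R).
\end{equation}
Indeed, if $R'$ is a translate of $R$ sharing a face with it, then $R'\subset3R$ and $R\subset3R'$, so that $w(3R)\ge w(R)+w(R')\ge w(R)+w(R)/D$.

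\begin{Def}
Let $1\le p<\infty$ and $-n/p\le r<0$, and put $\kappa=1+rp/n\in[0,1)$. Given a weight $w$ and a positive function $\varphi$ on cubes, set
\[
\|f\|_\varphi=\sup_Q\Big(\frac1{\varphi(Q)}\int_Q|f|^pw\Big)^{1/p}.
\]
As in \cite{DR18}, $\KS$ is the space defined by this norm when $\varphi(Q)=w(Q)^\kappa$, and $\SA$ is the space defined by it when $\varphi(Q)=|Q|^\kappa$.
\end{Def}

The next lemma is the only place where we need to distinguish the two spaces.

\begin{Lem}\label{growth}
Let $1\le p<\infty$ and $w\in A_p$. Assume that either
\begin{enumerate}
\item[(a)] $\varphi(Q)=w(Q)^\kappa$ and $0\le\kappa<1$, or
\item[(b)] $\varphi(Q)=|Q|^\kappa$, $w\in RH_\sigma$ and $0\le\kappa\le1/\sigma'$.
\end{enumerate}
Then there is $\beta\in[0,1)$ such that, for all cubes $Q$ and all $k\ge0$,
\begin{equation}\label{G}
\varphi(3^kQ)\le c\,\Big(\frac{w(3^kQ)}{w(Q)}\Big)^{\beta}\varphi(Q).
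\end{equation}
\end{Lem}

\begin{proof}
In case (a) take $\beta=\kappa$. In case (b), H\"older's inequality and the $RH_\sigma$ condition give
\begin{equation}\label{equiv}
w(R)\approx|R|^{1/\sigma'}w^\sigma(R)^{1/\sigma}
\end{equation}
for all cubes $R$. Since $w$ is doubling, so is $w^\sigma$. By \eqref{rev} applied to $w^\sigma$, there is $\varepsilon>0$ such that $w^\sigma(3^kQ)\ge3^{kn\varepsilon}w^\sigma(Q)$. Using \eqref{equiv} again we get
\begin{equation}\label{delta}
3^{kn\delta}\le c\,\frac{w(3^kQ)}{w(Q)},\qquad\text{where }\ \delta=\frac1{\sigma'}+\frac\varepsilon\sigma>\frac1{\sigma'} .
\end{equation}
As $\varphi(3^kQ)=3^{kn\kappa}\varphi(Q)$, we can take $\beta=\kappa/\delta<1$.
\end{proof}

Finally, we fix the meaning of the hypothesis \eqref{i1}. Throughout, $\F$ is a family of pairs $(f,g)$ of nonnegative measurable functions.

\begin{Def}
We say that $\F$ satisfies $(H_p)$ if there is a nondecreasing function $N$ such that
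\begin{equation}\label{H}
\norm{g}{L_{p,v}}\le N([v]_{A_p})\,\norm{f}{L_{p,v}}
\end{equation}
for all $(f,g)\in\F$ and $v\in A_p$. We say that it satisfies $(H_p^*)$ if \eqref{H} is required only when its left-hand side is finite.
\end{Def}

This is the usual meaning of a constant that depends on the weight only through its $A_p$ constant, and it is the way the hypothesis is used in \cite{DR18}.

\begin{Thm}[Rubio de Francia \cite{Ru84}; see \cite{CMP11}]\label{RdF}
Let $1\le p_0<\infty$ and $1<p<\infty$. Then $(H_{p_0})$ implies $(H_p)$, and $(H_{p_0}^*)$ implies $(H_p^*)$.
\end{Thm}

\section{Embeddings of weighted Morrey spaces into $A_p$-weighted Lebesgue spaces}\label{sec3}

Let $1\le p<\infty$, $w\in A_p$ and $0<\theta<1$. Given a cube $Q$, put $Q_k=3^kQ$ for $k\ge0$ and $Q_k=\emptyset$ for $k<0$. Define
\[
a_k=\frac{w(Q_k)}{w(Q)},\qquad\qquad v_Q=a_k^{-\theta}\,w\quad\text{on } Q_k\setminus Q_{k-1},\quad k\ge0 .
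\]
In particular, $v_Q=w$ on $Q$.

\begin{Prop}\label{weight}
With $D$ as in \eqref{doub}, every cube $Q$ satisfies
\[
[v_Q]_{A_p}\le\frac{D^3}{1-\theta}\,[w]_{A_p}.
\]
\end{Prop}

\begin{proof}
Let $R$ be a cube and let $j\ge0$ be the least index with $R\subset Q_j$. The $a_k$ increase, so $v_Q^{-1}\le a_j^{\theta}w^{-1}$ on $R$. In view of \eqref{ap}, it suffices to show that
\begin{equation}\label{key}
v_Q(R)\le\frac{D^3}{1-\theta}\,a_j^{-\theta}\,w(R).
\end{equation}

If $R$ does not meet $Q_{j-2}$, then each point of $R$ lies in $Q_k\setminus Q_{k-1}$ for some $k\ge0$ equal to $j-1$ or $j$. For such $k$ we have $a_j\le Da_k$. Thus $v_Q\le D^\theta a_j^{-\theta}w$ on $R$, and \eqref{key} follows.

If $R$ meets $Q_{j-2}$, then $j\ge 2$, and $R$ is the larger of these two cubes because $R\not\subset Q_{j-1}=3Q_{j-2}$. Hence $Q_{j-2}\subset3R$ and $w(Q_j)\le D^3w(R)$. On the other hand,
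\[
v_Q(Q_j)=w(Q)\sum_{k=0}^j\frac{a_k-a_{k-1}}{a_k^{\theta}}
\le w(Q)\int_0^{a_j}\frac{dt}{t^{\theta}}
=\frac{a_j^{-\theta}\,w(Q_j)}{1-\theta}.
\]
Since $R\subset Q_j$, we again obtain \eqref{key}.
\end{proof}

\begin{Prop}\label{emb}
Assume that $\varphi$ satisfies \eqref{G} and that $\beta<\theta<1$. Then, for every cube $Q$ and every measurable $f$,
\[
\int_{\rn}|f|^pv_Q\le c\,\varphi(Q)\,\|f\|_\varphi^p .
\]
\end{Prop}

\begin{proof}
By the definition of the norm and \eqref{G},
\[
\int_{\rn}|f|^pv_Q\le\sum_{k=0}^\infty a_k^{-\theta}\int_{Q_k}|f|^pw
\le c\,\varphi(Q)\,\|f\|_\varphi^p\sum_{k=0}^\infty a_k^{\beta-\theta}.
\]
The last series is bounded independently of $Q$, because $a_k\ge(1+1/D)^k$ by \eqref{rev}.
\end{proof}

\begin{Rem}
As $v_Q=w$ on $Q$, it follows that
\[
\|f\|_\varphi\approx\sup_Q\varphi(Q)^{-1/p}\norm{f}{L_{p,v_Q}} .
\]
Thus the Morrey norm is a supremum of $L_p$ norms with uniformly $A_p$ weights. Unlike the weights in \cite{DR18}, these do not involve a dual function.
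\end{Rem}

\section{Boundedness on Morrey spaces}\label{sec4}

We can now prove \cite[Theorem~4.1]{DR18}.

\begin{Thm}\label{main}
Let $1\le p_0<\infty$ and suppose that $\F$ satisfies $(H_{p_0})$. Let $1<p<\infty$, or $p=p_0=1$, and let $w\in A_p$. If $-n/p\le r<0$, then
\begin{equation}\label{m1}
\norm{g}{\KS}\le c\,\norm{f}{\KS},\qquad(f,g)\in\F .
\end{equation}
If in addition $w\in RH_\sigma$ and $-n/p\le r\le-n/(p\sigma)$, then
\begin{equation}\label{m2}
\norm{g}{\SA}\le c\,\norm{f}{\SA},\qquad(f,g)\in\F .
\end{equation}
If $\F$ only satisfies $(H_{p_0}^*)$, each of these inequalities holds for the pairs for which its left-hand side is finite.
\end{Thm}

\begin{proof}
The family $\F$ satisfies $(H_p)$: by assumption if $p=p_0$, and by Theorem~\ref{RdF} otherwise. The condition $r\le-n/(p\sigma)$ is the same as $\kappa\le1/\sigma'$. Hence, for either space, Lemma~\ref{growth} gives \eqref{G} with some $\beta<1$. Fix $\theta\in(\beta,1)$. By Proposition~\ref{weight}, the inequality \eqref{H} holds for all the weights $v_Q$ with one constant. Together with Proposition~\ref{emb}, this gives
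\begin{equation}\label{chain}
\int_Qg^pw\le\int_{\rn}g^pv_Q\le c_1\int_{\rn}f^pv_Q\le c_2\,\varphi(Q)\,\|f\|_\varphi^p
\end{equation}
for every cube $Q$. Dividing by $\varphi(Q)$ and taking the supremum, we obtain \eqref{m1} and \eqref{m2}.

If we start from $(H_{p_0}^*)$, we have $(H_p^*)$. When $\|g\|_\varphi<\infty$, Proposition~\ref{emb} shows that $\int_{\rn} g^pv_Q<\infty$, so \eqref{chain} remains valid.
\end{proof}

\begin{Rem}
The proof works for every $\varphi$ that satisfies \eqref{G} with some $\beta<1$. In particular, for \eqref{m2} the reverse H\"older assumption can be replaced by $3^{kn\delta}w(Q)\le c\,w(3^kQ)$ for some $\delta>\kappa$. Reverse doubling conditions of this kind are studied in \cite{DR21}.
\end{Rem}

\section{Applications}\label{sec5}

\subsection{Operators}
In \cite{DR18}, embeddings also serve to define operators on Morrey spaces by restriction. Proposition~\ref{emb} can be used in the same way.

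\begin{Corol}
Let $T$ map $\bigcup_{v\in A_{p_0}}L_{p_0,v}$ into the measurable functions, and suppose that the pairs $(|f|,|Tf|)$ satisfy $(H_{p_0})$. Then each Morrey space in Theorem~\ref{main} is contained in the domain of $T$, and $T$ is bounded on it.
\end{Corol}

\begin{proof}
By Propositions~\ref{weight} and~\ref{emb}, the Morrey space is contained in $L_{p,v_Q}$, with $v_Q\in A_p$. This space lies in the domain of $T$, trivially if $p=p_0$ and by Remark~\ref{union} if $p>1$. The bound is Theorem~\ref{main}.
\end{proof}

Weak-type estimates are transferred likewise, using the pairs $(|f|,t\chi_{\{|Tf|>t\}})$ with $t>0$.

\subsection{Limited ranges}
Let $1\le p_-\le p<p_+<\infty$, and put $s=(p_+/p)'$ and $q=s(p/p_--1)+1$. By \cite{JN91}, a weight $v$ is in $A_{p/p_-}\cap RH_s$ if and only if $v^s\in A_q$. Limited range extrapolation \cite[Theorem~4.9]{AM07} provides inequalities in $L_{p,v}$ for this class. The next result transfers them to Morrey spaces in the ranges of \cite[Theorem~4.8]{DR18}.

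\begin{Prop}
Suppose that $\norm{g}{L_{p,v}}\le N([v^s]_{A_q})\norm{f}{L_{p,v}}$ whenever $(f,g)\in\F$ and $v^s\in A_q$, with $N$ nondecreasing. Let $w\in A_{p/p_-}\cap RH_\sigma$ with $\sigma\ge s$. Then \eqref{m1} holds for $-n/p\le r\le-n\sigma'/p_+$, and \eqref{m2} holds for $-n/p\le r\le-n/(p\sigma)-n/p_+$.
\end{Prop}

\begin{proof}
Put $b_k=(w^s(Q_k)/w^s(Q))^{1/s}$ and let $v=b_k^{-\theta}w$ on $Q_k\setminus Q_{k-1}$. Proposition~\ref{weight}, applied to $w^s\in A_q$, bounds $[v^s]_{A_q}$ independently of $Q$. By \eqref{rev} for $w^s$, the $b_k$ grow at least geometrically. By \eqref{equiv} with $s$ in place of $\sigma$, we have $b_k\approx3^{-kn/s'}a_k$, and then \eqref{delta} gives
\[
a_k^{1-1/(s'\delta)}\le c\,b_k,\qquad 3^{kn(\delta-1/s')}\le c\,b_k .
\]
Since $1/s'=p/p_+$, the two upper bounds on $r$ read $\kappa\le1-\sigma'/s'$ and $\kappa\le1/\sigma'-1/s'$, respectively. As $\delta>1/\sigma'$, in both cases $\varphi(Q_k)\le c\,b_k^\beta\varphi(Q)$ for some $\beta\in[0,1)$. Taking $\theta\in(\beta,1)$, the proof of Proposition~\ref{emb} and the chain \eqref{chain} apply with $b_k$ and $v$ in place of $a_k$ and $v_Q$.
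\end{proof}

\appendix
\section{Extrapolation in Lebesgue spaces}

The following proof of Theorem~\ref{RdF} is that of Cruz-Uribe, Martell and P\'erez \cite{CMP11}. It is included so that both conventions on finiteness can be checked.

Let $1<p<\infty$ and $w\in A_p$, and write $\|\cdot\|$ for the norm of $L_{p,w}$. By Muckenhoupt's theorem \cite{Mu72}, the norms of $M$ on $L_{p,w}$ and on $L_{p',w^{1-p'}}$ are at most some $K$, which is a nondecreasing function of $[w]_{A_p}$. For a nonzero $h\ge0$ in either space, put $\mathcal Rh=\sum_{k\ge0}(2K)^{-k}M^kh$. Then $h\le\mathcal Rh$, the norm of $\mathcal Rh$ is at most twice that of $h$, and $[\mathcal Rh]_{A_1}\le2K$.

Assume $(H_{p_0}^*)$. Let $(f,g)\in\F$ with $0<\|g\|<\infty$ and $\|f\|<b<\infty$, and define
\[
U=\mathcal R\Big(\frac fb+\frac g{\|g\|}\Big),\qquad
V=\mathcal R\Big(\frac{g^{p-1}w}{\|g\|^{p-1}}\Big),\qquad W=U^{1-p_0}V .
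\]
The norms of $U$ in $L_{p,w}$ and of $V$ in $L_{p',w^{1-p'}}$ are at most $4$ and $2$, so $\int UV\le8$. From \eqref{ap} we get $[W]_{A_{p_0}}\le[U]_{A_1}^{p_0-1}[V]_{A_1}\le(2K)^{p_0}$. Since $f\le bU$ and $g\le\|g\|U$, we have $\int f^{p_0}W\le8b^{p_0}$ and $\int g^{p_0}W<\infty$. H\"older's inequality and $(H_{p_0}^*)$ now give
\[
\|g\|\le\int gV\le\Big(\int g^{p_0}W\Big)^{1/p_0}\Big(\int UV\Big)^{1/p_0'}\le8\,N\big((2K)^{p_0}\big)\,b .
\]
Letting $b$ decrease to $\|f\|$ proves $(H_p^*)$. If $(H_{p_0})$ holds, it also holds for the pairs $(f,\min(g,m)\chi_{\{|x|\le m\}})$, $m\ge1$, whose second entries are in $L_{p,w}$. We apply the above to these pairs and obtain $(H_p)$ by monotone convergence. \qed

\begin{Rem}\label{union}
The construction of $W$ does not use the hypothesis on $\F$. Taking $f=g$, it shows that every function in $L_{p,w}$ belongs to $L_{p_0,W}$ for some $W\in A_{p_0}$.
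\end{Rem}

\begin{thebibliography}{99}

\bibitem{AM07} P.~Auscher and J.~M.~Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. I}, Adv. Math. \textbf{212} (2007), 225--276.

\bibitem{BPS} S.-S.~Byun, D.~K.~Palagachev and L.~G.~Softova, \emph{Global gradient estimates in weighted Lebesgue spaces for parabolic operators}, arXiv:1309.6199.

\bibitem{CF87} F.~Chiarenza and M.~Frasca, \emph{Morrey spaces and Hardy--Littlewood maximal function}, Rend. Mat. Appl. (7) \textbf{7} (1987), 273--279.

\bibitem{CR80} R.~R.~Coifman and R.~Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

\bibitem{CMP04} D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez, \emph{Extrapolation from $A_\infty$ weights and applications}, J. Funct. Anal. \textbf{213} (2004), 412--439.

\bibitem{CMP11} D.~Cruz-Uribe, J.~M.~Martell and C.~P\'erez, \emph{Weights, Extrapolation and the Theory of Rubio de Francia}, Oper. Theory Adv. Appl. \textbf{215}, Birkh\"auser, Basel, 2011.

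\bibitem{DR18} J.~Duoandikoetxea and M.~Rosenthal, \emph{Extension and boundedness of operators on Morrey spaces from extrapolation techniques and embeddings}, J. Geom. Anal. \textbf{28} (2018), 3081--3108; arXiv:1607.04565.

\bibitem{DR20} J.~Duoandikoetxea and M.~Rosenthal, \emph{Boundedness properties in a family of weighted Morrey spaces with emphasis on power weights}, arXiv:1910.13902.

\bibitem{DR21} J.~Duoandikoetxea and M.~Rosenthal, \emph{Muckenhoupt-type conditions on weighted Morrey spaces}, arXiv:2010.00250.

\bibitem{JN91} R.~Johnson and C.~J.~Neugebauer, \emph{Change of variable results for $A_p$- and reverse H\"older $RH_r$-classes}, Trans. Amer. Math. Soc. \textbf{328} (1991), 639--666.

\bibitem{KS09} Y.~Komori and S.~Shirai, \emph{Weighted Morrey spaces and a singular integral operator}, Math. Nachr. \textbf{282} (2009), 219--231.

\bibitem{Le26} A.~K.~Lerner, \emph{Dual boundedness of the maximal operator on concave Banach function spaces}, arXiv:2608.01140.

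\bibitem{Mu72} B.~Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{RS16} M.~Rosenthal and H.-J.~Schmeisser, \emph{The boundedness of operators in Muckenhoupt weighted Morrey spaces via extrapolation techniques and duality}, arXiv:1606.06584.

\bibitem{Ru84} J.~L.~Rubio de Francia, \emph{Factorization theory and $A_p$ weights}, Amer. J. Math. \textbf{106} (1984), 533--547.

\bibitem{Sa09} N.~Samko, \emph{Weighted Hardy and singular operators in Morrey spaces}, J. Math. Anal. Appl. \textbf{350} (2009), 56--72.

\end{thebibliography}

\end{document}
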